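\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Algorithm}[Lemma]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\title[Growing $p$-angulations from infinite frieze patterns]
{Growing $p$-angulations from infinite frieze patterns of type $\Lambda_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuant, Infinite frieze pattern, Infinite strip, $p$-angulation, Quiddity row}
\subjclass[2020]{05E99, 13F60, 51M20}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen proved that infinite frieze patterns of type $\Lambda_p$ correspond bijectively to locally finite $p$-angulations of an infinite strip, and that a labelling algorithm recovers every entry from the $p$-angulation. We give a short, self-contained proof. The $p$-angulation is grown from the quiddity row by completing the fan of $p$-gons at one vertex after another. Each step is forced, and a step can fail only if an entry of the frieze pattern vanishes, so existence and uniqueness follow together. The proof needs neither Ptolemy relations nor the classification of finite frieze patterns. It also determines which sequences occur as quiddity rows.
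\end{abstract}

\maketitle

\section{Introduction}

Conway and Coxeter \cite{CC73} classified finite frieze patterns of positive integers by triangulated polygons. Holm and J{\o}rgensen \cite{HJ17} replaced triangles by $p$-gons. The resulting frieze patterns are said to be of type $\Lambda_p$, and their quiddity rows consist of positive integral multiples of $2\cos(\pi/p)$.

The study of infinite frieze patterns began with Tschabold \cite{T15}. For $p=3$, Baur, Parsons and Tschabold \cite{BPT16} realised all of them by triangulations of a strip, and Smith \cite{Sm15} refined this to a bijection. Banaian and Chen \cite{BC21} treated periodic patterns coming from more general dissections. The bijection for all $p$ is the main result of Cuntz, Holm and J{\o}rgensen \cite[Theorem 7.17]{CHJ26}, and it is the result we reprove.
\medskip

\noindent
{\bf Theorem \ref{thm:main}.}
{\em Let $p\ge 3$. Applied to the lower vertices of a locally finite $p$-angulation of an infinite strip, Algorithm \ref{alg} yields the entries of an infinite frieze pattern of type $\Lambda_p$. Every such pattern arises in this way from exactly one locally finite $p$-angulation, up to translation of the numbering of the upper vertices.}
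\medskip

The proof in \cite{CHJ26} first finds the peripheral arcs, as the positions of the entries equal to $1$. Ptolemy relations and the finite classification \cite{HJ17} show that these arcs do not cross, are locally finite and $p$-angulate the regions below them. An analysis of the defects of the uncovered vertices then supplies the bridging arcs, and uniqueness takes a further argument. The constructions in \cite{BPT16,Sm15,BC21} also have two stages: ears are removed repeatedly from the quiddity row, and bridging arcs are attached to what is left.

Our construction has one kind of step. The quiddity row prescribes a number $a_j$ of $p$-gons at each lower vertex $j$. Suppose that those at $m,\dots,n$ have been placed. Then we glue on the ones still missing at $n+1$, and call the next boundary vertex $n+2$. This fails only if $n+1$ has too many $p$-gons already, or if the next vertex already has a number. Either failure closes up a polygon and so produces a zero in the frieze pattern. We never have to look for ears or entries $1$, or to decide whether an arc is peripheral or bridging.

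Reading a quiddity row as a list of turns comes from the Farey graph approach to the case $p=3$, due to Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT15} and to Short \cite{Sh23}. The notion of an acyclic sequence and the case $p=3$ of the criterion in Corollary \ref{cor:acyclic} are Short's. Our polygons can be viewed as pieces of the analogous tessellation for a Hecke group \cite{SW16}, but that tessellation is not needed here.

Section \ref{sec:defs} fixes the definitions, and Section \ref{sec:entries} identifies the labels of the algorithm with continuants by a gluing induction of the classical kind. The new step is Lemma \ref{lem:step} in Section \ref{sec:model}. No result from the literature is used in the proofs.

\section{Infinite frieze patterns and $p$-angulations}\label{sec:defs}

Throughout, $p\ge3$ is fixed, $\lambda=2\cos(\pi/p)$, and $[m,n]=\{m,m+1,\dots,n\}$.

\begin{Definition}
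An {\em infinite frieze pattern} is an array of real numbers $f_{i,j}$, for integers $i\le j$, such that $f_{i,i}=0$, $f_{i,i+1}=1$ and, for all $i<j$, we have $f_{i,j}>0$ and
\begin{equation}\label{eq:uni}
f_{i,j}f_{i+1,j+1}-f_{i,j+1}f_{i+1,j}=1.
\end{equation}
It is {\em of type $\Lambda_p$} if its {\em quiddity row} $(f_{j-1,j+1})_{j\in\Z}$ equals $(\lambda a_j)_{j\in\Z}$ for positive integers $a_j$.
\end{Definition}

The {\em continuants} of a sequence $(a_j)_{j\in\Z}$ of positive integers are defined by
\begin{equation}\label{eq:K}
K_{i,i}=0,\qquad K_{i,i+1}=1,\qquad K_{i,j-1}+K_{i,j+1}=\lambda a_jK_{i,j}\quad(j>i).
\end{equation}
The following fact is standard.

\begin{Lemma}\label{lem:K}
An infinite frieze pattern with quiddity row $(\lambda a_j)$ exists if and only if $K_{i,j}>0$ for all $i<j$. In that case its entries are the $K_{i,j}$.
\end{Lemma}

\begin{proof}
We have $K_{j-1,j+1}=\lambda a_j$. The expression $K_{i,j}K_{i+1,j+1}-K_{i,j+1}K_{i+1,j}$ equals $1$ for $j=i+1$, and by \eqref{eq:K} it is unchanged when $j$ increases by one. So the continuants satisfy \eqref{eq:uni}, and they form a frieze pattern if they are positive. Conversely, in a frieze pattern \eqref{eq:uni} can be solved for $f_{i,j+1}$ when $j\ge i+2$, since $f_{i+1,j}>0$. Hence $f_{i,j}=K_{i,j}$ by induction on $j-i$.
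\end{proof}

\begin{Definition}\label{def:strip}
An {\em infinite strip} has {\em lower vertices} $j\in\Z$ on one boundary line, and {\em upper vertices}, numbered consecutively by a possibly empty set $S\subseteq\Z$, on the other. The vertices are ordered cyclically: the lower ones from left to right, then the upper ones from right to left. An {\em edge} joins neighbouring vertices on one line. An {\em arc} joins two non-neighbouring lower vertices (a {\em peripheral} arc) or a lower and an upper vertex (a {\em bridging} arc).

A {\em $p$-angulation} is a set of pairwise non-crossing arcs dividing the strip into $p$-gons, which we call {\em tiles}. This means that each edge is a side of one tile, each arc of the set is a side of two tiles, and each vertex belongs to a tile. It is {\em locally finite} if each lower vertex lies on finitely many of its arcs. We identify $p$-angulations which differ by a translation of $S$.
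\end{Definition}

\begin{Remark}
Such a set of arcs is maximal, as \cite{CHJ26} requires, because a further arc would cut a tile. We have spelled out two conventions which are implicit there: the numbering of the upper vertices has no gaps, and each of them belongs to a tile. Without these, one could replace $S=\Z$ by $2\Z$, or add an unused upper vertex, and keep the same frieze pattern. Smith \cite{Sm15} likewise excludes unused upper vertices.
\end{Remark}

Let $\T$ be a locally finite $p$-angulation. The tiles at a lower vertex $j$ form a finite fan, running from the edge $(j-1,j)$ to the edge $(j,j+1)$. Consecutive fans share a tile, and each arc separates the strip. So the tiles with a vertex in $[m,n]$ form a $p$-angulated polygon $\T[m,n]$, in which $m-1,m,\dots,n+1$ are consecutive vertices. Every tile has a lower vertex, as no arc joins two upper vertices. Thus the polygons $\T[m,n]$ exhaust $\T$.

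\section{Computing the entries}\label{sec:entries}

Put $s_d=\sin(d\pi/p)/\sin(\pi/p)$. Then $s_d>0$ for $0<d<p$, and
\begin{equation}\label{eq:s}
s_0=0,\qquad s_1=1,\qquad s_2=\lambda,\qquad s_{p-d}=s_d,\qquad s_{d-1}+s_{d+1}=\lambda s_d.
\end{equation}
Hence $s_d$ is the Chebyshev value denoted by $V_{d-1}(\lambda_p)$ in \cite{CHJ26}, and the next procedure is \cite[Algorithm 4.1]{CHJ26} for $p$-angulations. For $p=3$ it goes back to \cite{CC73,BCI74}.

\begin{Algorithm}\label{alg}
Let $u$ be a vertex of a $p$-angulated polygon, or a lower vertex of a locally finite $p$-angulation. Assign a label $c_{u,v}$ to each vertex $v$ as follows.
\begin{enumerate}
\item[(i)] The label of $u$ is $0$.
\item[(ii)] In a tile containing $u$, the vertex $d$ steps from $u$ gets the label $s_d$.
\item[(iii)] Let $y_0,\dots,y_{p-1}$ be, in order, the vertices of any other tile, where $(y_0,y_{p-1})$ is the side facing $u$. Once $y_0$ and $y_{p-1}$ have labels $\alpha$ and $\beta$, the vertex $y_d$ gets the label $\alpha s_{p-1-d}+\beta s_d$.
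\end{enumerate}
\end{Algorithm}

The tiles form a tree under adjacency, and $c_{u,v}$ depends only on the chain of tiles from $u$ to $v$. So it can be computed in any polygon made of tiles which contains $u$ and $v$.

\begin{Lemma}\label{lem:labels}
Let $i,i+1,\dots,k$, with $i<k$, denote distinct consecutive vertices of a $p$-angulated polygon $P$. Suppose that $j$ lies in exactly $a_j$ tiles for $i<j<k$.
\begin{enumerate}
\item[(a)] We have $K_{i,k}=c_{i,k}>0$.
\item[(b)] If $P$ has no other vertices and $k$ lies in exactly $a_k$ tiles, then $K_{i,k+1}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $c(v)=c_{i,v}$. For a vertex $v$, let $v^-$ and $v^+$ be its neighbours on the boundary and $t(v)$ its number of tiles. We claim that
\begin{equation}\label{eq:inv}
c(v)>0\quad\text{and}\quad c(v^-)+c(v^+)=\lambda\,t(v)\,c(v)\qquad\text{for all }v\ne i.
\end{equation}
Build $P$ from a tile at $i$ by gluing on one tile at a time. For the first tile, \eqref{eq:inv} follows from \eqref{eq:s}.

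Now glue a tile $y_0,\dots,y_{p-1}$ to a boundary edge $(y_0,y_{p-1})$ with labels $\alpha,\beta$. Its labels are $g_d=\alpha s_{p-1-d}+\beta s_d$. This holds also if the tile contains $i$, because rule (ii) is the case $(\alpha,\beta)=(0,1)$ of this formula. For $1\le d\le p-2$ we have $g_d>0$ and $g_{d-1}+g_{d+1}=\lambda g_d$, which is \eqref{eq:inv} at the new vertices. At $y_0$, the neighbour $y_{p-1}$ is replaced by $y_1$ and one tile is added. Since $g_1-\beta=\lambda\alpha$, both sides of the equation grow by $\lambda\alpha$. The vertex $y_{p-1}$ is symmetric, and nothing changes elsewhere. This proves \eqref{eq:inv}.

Thus the labels $c(i)=0$, $c(i+1)=1$, $c(i+2),\dots$ obey the recursion \eqref{eq:K}, which gives (a). In (b) the vertex after $k$ is $i$, so one more step gives $K_{i,k+1}=c(i)=0$.
\end{proof}

\section{Growing the $p$-angulation}\label{sec:model}

Fix a sequence $a=(a_j)_{j\in\Z}$ of positive integers.

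\begin{Definition}
The sequence $a$ is {\em acyclic} if no block of consecutive terms lists, in order, the numbers of tiles at all but one of the vertices of a $p$-angulated polygon.
\end{Definition}

This condition is invariant under reversing $a$. By Lemma \ref{lem:labels}\,(b), it holds whenever $K_{i,j}\neq0$ for all $i<j$.

\begin{Definition}
Let $m\le n$. A {\em patch over $[m,n]$} is a $p$-angulated polygon in which some consecutive vertices are numbered $m-1,m,\dots,n+1$ counterclockwise, such that
\begin{enumerate}
\item[(P1)] every tile has a vertex in $[m,n]$;
\item[(P2)] every $j\in[m,n]$ lies in exactly $a_j$ tiles.
\end{enumerate}
The vertices without a number are called {\em free}. Patches are taken up to isomorphism preserving the numbers. To {\em extend} a patch is to add tiles and numbers to it.
\end{Definition}

By a {\em diagonal} of a patch we mean a common side of two tiles. Observe that
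\begin{equation}\label{eq:diag}
\text{every diagonal of a patch over $[m,n]$ has an endpoint in $[m,n]$.}
\end{equation}
Otherwise $m,\dots,n$ would lie strictly on one side of the diagonal, and the tiles on the other side would violate (P1).

\begin{Lemma}\label{lem:step}
If $a$ is acyclic, then a patch over $[m,n]$ extends in exactly one way to a patch over $[m,n+1]$, and in exactly one way to a patch over $[m-1,n]$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $[m,n+1]$. Put $k=a_{n+1}$. Let $n+1$ lie in $b$ tiles, and let $x_0=n,x_1,\dots,x_b$ be the vertices joined to it, in order. Then $x_1,\dots,x_{b-1}$ lie in $[m,n]$ by \eqref{eq:diag}. The vertex $x_b$ follows $n+1$ on the boundary, so it is free or equal to $m-1$.

Suppose that $k\le b$ and that $x_k$ has a number $i$. The side $(i,n+1)$ then bounds a $p$-angulated polygon with vertices $i,i+1,\dots,n+1$. This polygon contains all tiles at $i+1,\dots,n$ and exactly $k$ tiles at $n+1$. So the block $a_{i+1},\dots,a_{n+1}$ contradicts acyclicity.

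Hence either $k>b$, or $k=b$ and $x_b$ is free. Glue a fan of $k-b$ new tiles around $n+1$, starting at the edge $(n+1,x_b)$. In both cases the vertex which now follows $n+1$ is free, and we give it the number $n+2$. No new tile has a vertex in $[m,n]$, so the result is a patch over $[m,n+1]$.

There was no choice. In any extension, the additional tiles avoid $[m,n]$ by (P2), so they contain $n+1$ by (P1), and there are $k-b$ of them by (P2).
\end{proof}

\begin{Example}
Let $p=4$ and $(a_0,a_1,a_2)=(2,1,1)$. The patch over $[0,0]$ is a hexagon $-1,0,1,x,y,z$ with the diagonal $(0,y)$. The next two steps add no tile. They give $x$ the number $2$ and $y$ the number $3$, so the diagonal becomes the peripheral arc $(0,3)$. Now $a_3=1$ is excluded by the block $1,1,1$. If $a_3=2$, then $z$ gets the number $4$. If $a_3>2$, then a fan is glued to the edge $(3,z)$ and $z$ stays free for the time being.
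\end{Example}

\begin{Proposition}\label{prop:union}
If $a$ is acyclic, then there is exactly one locally finite $p$-angulation of an infinite strip with $a_j$ tiles at each lower vertex $j$.
\end{Proposition}

\begin{proof}
Let $I_0,I_1,I_2,\dots$ be the intervals $[0,0],[0,1],[-1,1],[-1,2],\dots$. The only patch $P_0$ over $I_0$ is a fan of $a_0$ tiles. By Lemma \ref{lem:step} there is a unique chain $P_0,P_1,P_2,\dots$ of successive extensions in which $P_r$ is a patch over $I_r$. Let $U$ be its union, with the cyclic order on vertices inherited from the $P_r$.

If $\T$ is a $p$-angulation as in the statement, then the polygons $\T[m,n]$ with $[m,n]=I_r$ form such a chain and exhaust $\T$. So $\T$ is isomorphic to $U$. This determines its arcs and the order of its upper vertices, and hence determines $\T$ up to a translation of $S$.

It remains to see that $U$ is a $p$-angulation of a strip. Call a vertex of $U$ {\em lower} if it eventually gets a number, and {\em upper} otherwise. The free vertices of $P_r$ form a path along its boundary. A step changes this path only at one end: it may append vertices there, and then it numbers the end vertex. A vertex between two upper vertices is therefore never numbered. So the upper vertices of $P_r$ form a subpath, and this subpath remains on the boundary of all later patches. Consequently the upper vertices of $U$ form a path (empty, finite or infinite). We can thus number them consecutively by a set $S\subseteq\Z$ so that the cyclic order is that of a strip, and neighbouring upper vertices are joined by a side of a tile.

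Now consider any side of a tile. If both endpoints are upper, then it is never a diagonal by \eqref{eq:diag}, so it is an edge of the strip and lies in one tile. If it has a lower endpoint $j$, look at a patch $P_r$ with $j\in I_r$, which contains all tiles at $j$. There the side is either an edge $(j,j\pm1)$, lying in one tile, or a diagonal, which is an arc lying in two tiles. Any two of these arcs lie in a common $P_r$, so they do not cross. Thus $U$ is a $p$-angulation. It has $a_j$ tiles at $j$ by (P2), and in particular it is locally finite.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $p\ge 3$. Applied to the lower vertices of a locally finite $p$-angulation of an infinite strip, Algorithm \ref{alg} yields the entries of an infinite frieze pattern of type $\Lambda_p$. Every such pattern arises in this way from exactly one locally finite $p$-angulation, up to translation of the numbering of the upper vertices.
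\end{Theorem}

\begin{proof}
Let $\T$ be a locally finite $p$-angulation with $a_j$ tiles at each lower vertex $j$. For $i<k$, Lemma \ref{lem:labels}\,(a) applied to $\T[i,k]$ gives $c_{i,k}=K_{i,k}>0$. By Lemma \ref{lem:K}, the labels form the infinite frieze pattern with quiddity row $(\lambda a_j)$.

Conversely, take an infinite frieze pattern with quiddity row $(\lambda a_j)$, where the $a_j$ are positive integers. By Lemma \ref{lem:K} its entries are the continuants, so $K_{i,j}\ne0$ for $i<j$ and $a$ is acyclic. By the first paragraph, a locally finite $p$-angulation yields this pattern precisely when it has $a_j$ tiles at each $j$. By Proposition \ref{prop:union} there is exactly one such $p$-angulation.
\end{proof}

The same argument describes the possible quiddity rows.

\begin{Corollary}\label{cor:acyclic}
For a sequence $a$ of positive integers, the following are equivalent.
\begin{enumerate}
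\item[(a)] $(\lambda a_j)_{j\in\Z}$ is the quiddity row of an infinite frieze pattern.
\item[(b)] $K_{i,j}\neq0$ for all $i<j$.
\item[(c)] The sequence $a$ is acyclic.
\end{enumerate}
\end{Corollary}

\begin{proof}
Lemma \ref{lem:K} shows that (a) implies (b), and Lemma \ref{lem:labels}\,(b) that (b) implies (c). If (c) holds, then Proposition \ref{prop:union} and the first paragraph of the preceding proof give (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC21}
E.~Banaian and J.~Chen,
{\em Periodic infinite frieze patterns of type $\Lambda_{p_1,\ldots,p_n}$ and dissections on annuli},
arXiv:2106.06679.

\bibitem{BPT16}
K.~Baur, M.~J.~Parsons and M.~Tschabold,
{\em Infinite friezes},
European J. Combin. {\bf 54} (2016), 220--237.

\bibitem{BCI74}
D.~Broline, D.~W.~Crowe and I.~M.~Isaacs,
{\em The geometry of frieze patterns},
Geom. Dedicata {\bf 3} (1974), 171--176.

\bibitem{CC73}
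J.~H.~Conway and H.~S.~M.~Coxeter,
{\em Triangulated polygons and frieze patterns},
Math. Gaz. {\bf 57} (1973), 87--94 and 175--183.

\bibitem{CHJ26}
M.~Cuntz, T.~Holm and P.~J{\o}rgensen,
{\em Finite and infinite frieze patterns from $p$-angulations and a generalization of Weyl groupoids},
arXiv:2603.18975.

\bibitem{HJ17}
T.~Holm and P.~J{\o}rgensen,
{\em A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns},
Int. Math. Res. Not. IMRN (2020), 71--90; arXiv:1709.09861.

\bibitem{MOT15}
S.~Morier-Genoud, V.~Ovsienko and S.~Tabachnikov,
{\em $\mathrm{SL}_2(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations},
Enseign. Math. {\bf 61} (2015), 71--92; arXiv:1402.5536.

\bibitem{Sh23}
I.~Short,
{\em Classifying $\mathrm{SL}_2$-tilings},
Trans. Amer. Math. Soc. {\bf 376} (2023), 1--38; arXiv:1904.11900.

\bibitem{SW16}
I.~Short and M.~Walker,
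{\em Geodesic Rosen continued fractions},
arXiv:1310.1585.

\bibitem{Sm15}
D.~Smith,
{\em Infinite friezes and triangulations of the strip},
arXiv:1512.05842.

\bibitem{T15}
M.~Tschabold,
{\em Arithmetic infinite friezes from punctured discs},
arXiv:1503.04352.

\end{thebibliography}

\end{document}
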